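\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\gs}{\geqslant}
\newcommand{\ls}{\leqslant}

\begin{document}

\title[Splitting and cancellation via cosets]{Proving the generalized Serre and Bass theorems via cosets}
\author{Claude}
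\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the splitting and cancellation theorems of De~Stefani, Polstra and Yao, including the version in which the splitting maps lie in a prescribed submodule of the dual. The proof shrinks a coset in a free module to a nowhere vanishing vector. Each step chooses one scalar, which has to miss one residue class at each of finitely many primes.
\end{abstract}

\maketitle

\section{Introduction}

In this article $R$ is a commutative Noetherian ring with $1$, and all modules are finitely generated. Two classical theorems describe the projective modules whose rank exceeds the dimension of the ring.

\begin{Theorem}[\cite{Serre}, Th\'eor\`eme 1, and \cite{Bass}, Theorems 8.2 and 9.1]\label{classical}
Suppose that $\dim(R)=d$ is finite, and that $P$ is projective of rank greater than $d$ at every prime. Then $R$ is a direct summand of $P$. Moreover, if $Q$ is projective and $Q\oplus P\cong Q\oplus L$, then $P\cong L$.
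\end{Theorem}

De~Stefani, Polstra and Yao \cite{DSPY} extend Theorem~\ref{classical} to modules that need not be projective, with a bound that varies from prime to prime. We state their results in the strong forms given in \cite[Theorems 3.12, 3.13 and 4.8]{DSPY}. Let $X$ be either $\Spec(R)$ or $j$-$\Spec(R)$, the set of primes that are intersections of maximal ideals. For $\p\in X$, write $\dim_X(\p)$ for the supremum of the lengths of ascending chains in $X$ that begin at $\p$. For $X=\Spec(R)$ this is $\dim(R/\p)$.

\begin{Theoremx}\label{A}
Let $N\subseteq M$ be $R$-modules, and let $i\gs1$. Suppose that, for every $\p\in X$, some free summand of $M_\p$ of rank at least $i+\dim_X(\p)$ lies in $N_\p$. Then some free summand of $M$ of rank $i$ lies in $N$.
\end{Theoremx}

\begin{Theoremx}\label{B}
Let $M$, $L$ and $Q$ be $R$-modules, with $Q$ projective and $Q\oplus M\cong Q\oplus L$. If $M_\p$ has a free summand of rank at least $1+\dim_X(\p)$ for every $\p\in X$, then $M\cong L$.
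\end{Theoremx}

Analogues of these two theorems, valid also for noncommutative rings, go back to Stafford \cite{Stafford}. The main new result of \cite{DSPY}, motivated by Cartier algebras, controls the splitting maps as well. Given a submodule $\E\subseteq\Hom_R(M,R)$, a submodule $F\cong R^n$ of $M$ is a \emph{free $\E$-summand} if there is a projection $M\to F\cong R^n$ whose $n$ components belong to $\E$.

\begin{Theoremx}\label{C}
Let $N\subseteq M$ and $\E\subseteq\Hom_R(M,R)$ be $R$-modules, and let $i\gs1$. Suppose that, for every $\p\in X$, some free $\E_\p$-summand of $M_\p$ of rank at least $i+\dim_X(\p)$ lies in $N_\p$. Then some free $\E$-summand of $M$ of rank $i$ lies in $N$.
\end{Theoremx}

Our purpose is to give a simpler proof of these theorems. Generators of $\E$ define a map $M\to R^m$, and this turns the problem into that of finding a nowhere vanishing vector in a coset $v+U\subseteq R^m$. One could finish by quoting the basic element theorem of Eisenbud and Evans \cite[Theorem A]{EE}, but that theorem contains the difficulty, and we do not use it. Instead we run an induction on the following condition:
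\begin{center}
\emph{at each $\p\in X$, the fiber of $v+U$ misses the origin}\\
\emph{or has dimension greater than $\dim_X(\p)$.}
\end{center}
Any generator of $U$ can be discarded without losing this condition, once a suitable multiple of it has been added to $v$. When no generator is left, $v$ vanishes nowhere.

The closest earlier arguments are of three kinds.

The first is the induction of Eisenbud and Evans, adapted in \cite[Lemmas 3.8 and 4.4]{DSPY} and extended by Baidya \cite{Baidya}. It maintains a list of $n$ elements of local rank at least $\min\{n,1+\dim_X(\p)\}$. Shortening the list requires $n-1$ coefficients, which are found by locating a dependent element at each exceptional prime. For cancellation, the first coefficient must also be divisible by a given $a\in R$, and this leads to a separate case. In our induction the generators of $U$ never change, there is one coefficient to choose, and $a$ does not appear. What we keep from this approach is the reduction to finitely many primes followed by prime avoidance, an idea of Forster \cite{Forster} and Swan \cite{Swan}.

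The second kind stems from work of Heitmann \cite{Heitmann}, and includes the elementary proofs of Coquand, Lombardi and Quitt\'e \cite{CLQ,Coquand}, Ducos \cite{Ducos} and Gupta \cite[Theorem 2.5]{Gupta}. From this line of work we take the point of view that Serre's theorem is a statement about the image of an arbitrary matrix; see \cite[Chapter XIV]{LQ}. The usual route there is to prove a stable range theorem by induction on the dimension, and then to apply it in a second induction over minors or over an open cover. That route has the merit of covering non-Noetherian rings. Ours needs no stable range theorem and no patching, and it handles the varying bound $\dim_X(\p)$ directly.

The third is the argument of \cite[Section 2]{DSPY}, which builds on a suggestion of Mohan Kumar. From it we take the idea of fixing the coefficients of the desired element one at a time. That argument uses symmetric algebras and heights in polynomial rings, and it assumes infinite residue fields and a uniform bound on the rank. The displayed condition removes the need for all of these. This condition and the induction on it are the contribution of the present article.

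The article is organized as follows. Section~\ref{cosets} carries out the induction. Section~\ref{summands} deduces the existence theorems for free-basic elements \cite[Theorems 3.9 and 4.5]{DSPY}, and then Theorems~\ref{A}, \ref{B} and~\ref{C}. No result from the works cited above is used in the proofs.

\section{Nowhere vanishing vectors in a coset}\label{cosets}

The goal of this section is Theorem~\ref{coset theorem}. As in \cite{DSPY}, we allow a more general set of primes than the two in the introduction.

\begin{Definition}
A set $X\subseteq\Spec(R)$ is \emph{basic} if it contains every prime that is an intersection of members of $X$.
\end{Definition}

Both $\Spec(R)$ and $j$-$\Spec(R)$ are basic. From now on $X$ is any basic set, and $\dim_X$ is defined as before. Note that $\dim_X(\q)\gs\dim_X(\p)+1$ whenever $\q\subsetneq\p$ lie in $X$. We start with two facts about primes, both proved by standard arguments.

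\begin{Lemma}\label{infinite}
Let $\Lambda\subseteq X$ be infinite and $T\subseteq R$ be finite. There are $\q\in X$ and $\p\in\Lambda$ such that $\q\subsetneq\p$ and $\q\cap T=\p\cap T$.
\end{Lemma}

\begin{proof}
Let $\q$ be maximal among the ideals contained in infinitely many members of $\Lambda$, and let $\Lambda'=\{\p\in\Lambda\mid\q\subsetneq\p\}$, an infinite set. By maximality, an element outside $\q$ lies in only finitely many members of $\Lambda'$. Hence every finite set $S\subseteq R\smallsetminus\q$ is disjoint from some $\p\in\Lambda'$. Taking $S=\{s\}$ shows that $\q=\bigcap\Lambda'$, and taking $S=\{s,t\}$ shows that $\q$ is prime. Thus $\q\in X$. Now take $S=T\smallsetminus\q$.
\end{proof}

\begin{Lemma}\label{avoid}
Given distinct primes $\p_1,\ldots,\p_k$ and elements $c_1,\ldots,c_k\in R$, there is $r\in R$ such that $r\not\equiv c_j\pmod{\p_j}$ for all $j$.
\end{Lemma}

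\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Number the primes so that $\p_k$ is minimal among them, and pick $s\notin\p_k$ lying in all the others. Let $r$ work for $\p_1,\ldots,\p_{k-1}$. Then so does $r+s$, and at least one of $r$ and $r+s$ works for $\p_k$.
\end{proof}

Let $\kappa(\p)=R_\p/\p R_\p$. For $v\in R^m$, write $v(\p)$ for its image in $\kappa(\p)^m$. For a submodule $U\subseteq R^m$, write $U(\p)$ for the subspace of $\kappa(\p)^m$ spanned by the image of $U$.

\begin{Theorem}\label{coset theorem}
Let $X$ be a basic set, $U\subseteq R^m$ a submodule, and $v\in R^m$. Suppose that, for all $\p\in X$,
\begin{equation}\label{star}
v(\p)\in U(\p)\quad\Longrightarrow\quad\dim U(\p)>\dim_X(\p).\tag{$*$}
\end{equation}
Then there is $w\in v+U$ such that $w(\p)\ne0$ for all $\p\in X$.
\end{Theorem}

\begin{proof}
Let $u_1,\ldots,u_n$ generate $U$. We use induction on $n$. If $n=0$, then \eqref{star} says that $w=v$ works. If $n>0$, let $U'$ be generated by $u_1,\ldots,u_{n-1}$, and put
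\[
\Lambda=\{\p\in X\mid v(\p)\in U(\p)\text{ and }\dim U'(\p)\ls\dim_X(\p)\}.
\]

The set $\Lambda$ is finite. Otherwise, apply Lemma~\ref{infinite} to the set $T$ of all minors of the matrix with columns $v,u_1,\ldots,u_n$, obtaining $\q\subsetneq\p$ with $\q\in X$ and $\p\in\Lambda$. Every set of columns has the same rank at $\q$ as at $\p$. Therefore $v(\q)\in U(\q)$ and
\[
\dim U(\q)=\dim U(\p)\ls\dim U'(\p)+1\ls\dim_X(\p)+1\ls\dim_X(\q),
\]
which contradicts \eqref{star} at $\q$.

For $\p\in\Lambda$, condition \eqref{star} gives $U'(\p)\ne U(\p)$, that is, $u_n(\p)\notin U'(\p)$. So the elements $r\in R$ with $(v+ru_n)(\p)\in U'(\p)$ form at most one residue class modulo $\p$. By Lemma~\ref{avoid}, we can choose $v'=v+ru_n$ with $v'(\p)\notin U'(\p)$ for all $\p\in\Lambda$.

The pair $(v',U')$ satisfies \eqref{star}. Indeed, if $\p\in X$ and $v'(\p)\in U'(\p)$, then $v(\p)\in U(\p)$ and $\p\notin\Lambda$, so that $\dim U'(\p)>\dim_X(\p)$. By induction, the required $w$ exists in $v'+U'\subseteq v+U$.
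\end{proof}

\section{Free summands and cancellation}\label{summands}

In this section $M$ is an $R$-module and $\E$ is a submodule of $\Hom_R(M,R)$. Since $R$ is Noetherian, $\E$ has a finite set of generators $g_1,\ldots,g_m$. We apply Theorem~\ref{coset theorem} through the map
\[
\Phi=(g_1,\ldots,g_m)\colon M\longrightarrow R^m.
\]
For $x\in M$, the entries of $\Phi(x)$ generate the ideal $\E(x)=\{f(x)\mid f\in\E\}$. Thus $\Phi(x)(\p)\ne0$ if and only if $\E(x)\not\subseteq\p$, that is, if and only if some element of $\E_\p$ sends $x$ to $1$. In the language of \cite{DSPY}, this says that $x$ is $\p$-free-basic with respect to $\E$.

\begin{Lemma}\label{rank}
Let $N\subseteq M$ be a submodule. If a free $\E_\p$-summand of $M_\p$ of rank $n$ lies in $N_\p$, then $\dim\Phi(N)(\p)\gs n$.
\end{Lemma}

\begin{proof}
The projection $M_\p\to R_\p^n$ has its components in $\E_\p$, so it equals $B\circ\Phi_\p$ for a matrix $B$ over $R_\p$. It maps $N_\p$ onto $R_\p^n$. Hence the reduction of $B$ maps $\Phi(N)(\p)$ onto $\kappa(\p)^n$.
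\end{proof}

In view of Lemma~\ref{rank}, the next statement contains \cite[Theorems 3.9 and 4.5]{DSPY}.

\begin{Theorem}\label{existence}
Let $X$ be a basic set, and let $N\subseteq M$ satisfy $\dim\Phi(N)(\p)>\dim_X(\p)$ for all $\p\in X$. Let $a\in R$ and $y\in M$ be such that $aR+\E(y)$ lies in no member of $X$; for instance, $a=1$ and $y=0$. Then there is $z\in N$ such that $\E(y+az)$ lies in no member of $X$. In particular, if $\Max(R)\subseteq X$, then $f(y+az)=1$ for some $f\in\E$.
\end{Theorem}

\begin{proof}
Take $v=\Phi(y)$ and $U=a\Phi(N)$, and let $\p\in X$. If $a\notin\p$, then $U(\p)=\Phi(N)(\p)$. If $a\in\p$, then $U(\p)=0$ and $v(\p)\ne0$. So \eqref{star} holds, and Theorem~\ref{coset theorem} applies to $v+U=\Phi(y+aN)$.
\end{proof}

We can now prove the theorems of the introduction. All that we use about $X$ is that it is basic and contains $\Max(R)$.

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{C}]
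Theorem~\ref{A} is the case $\E=\Hom_R(M,R)$ of Theorem~\ref{C}. In the setting of the latter, Lemma~\ref{rank} gives
\[
\dim\Phi(N)(\p)\gs i+\dim_X(\p)\qquad\text{for all }\p\in X.
\]
By Theorem~\ref{existence}, there are $x_1\in N$ and $f_1\in\E$ with $f_1(x_1)=1$. Since $N=Rx_1+(N\cap\ker f_1)$, replacing $N$ by $N\cap\ker f_1$ lowers each $\dim\Phi(N)(\p)$ by at most one. We can therefore perform this step $i$ times in all, obtaining $x_1,\ldots,x_i\in N$ and $f_1,\ldots,f_i\in\E$ with $f_j(x_j)=1$ and $f_j(x_k)=0$ for $j<k$.

The matrix $C=(f_j(x_k))$ is triangular with ones on the diagonal, hence invertible. The map $C^{-1}\circ(f_1,\ldots,f_i)\colon M\to R^i$ has its components in $\E$ and sends $x_1,\ldots,x_i$ to the standard basis. So these elements generate a free $\E$-summand of $M$ of rank $i$ inside $N$.
\end{proof}

Cancellation follows from Theorem~\ref{existence} by the usual argument, which goes back to Bass \cite{Bass}.

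\begin{proof}[Proof of Theorem~\ref{B}]
After adding a projective module to both sides, we may assume that $Q$ is free. Each $R^k\oplus M$ inherits the hypothesis on $M$, so it suffices to treat $Q=R$. Put $\E=\Hom_R(M,R)$, and let $(a,y)$ be the image of $(1,0)$ under an isomorphism $R\oplus L\to R\oplus M$. Then $L\cong(R\oplus M)/R(a,y)$. Some linear form sends $(a,y)$ to $1$, so $aR+\E(y)=R$.

By Lemma~\ref{rank} and Theorem~\ref{existence} with $N=M$, there are $z\in M$ and $f\in\E$ such that $x=y+az$ satisfies $f(x)=1$. The automorphism $(r,u)\mapsto(r,u+rz)$ of $R\oplus M$ carries $(a,y)$ to $(a,x)$. The linear form $(r,u)\mapsto f(u)$ sends $(a,x)$ to $1$, so its kernel $R\oplus\ker f$ is a complement of $R(a,x)$. Therefore
\[
L\cong(R\oplus M)/R(a,x)\cong R\oplus\ker f\cong Rx\oplus\ker f=M.\qedhere
\]
\end{proof}

\begin{Remark}
The proof of Theorem~\ref{coset theorem} also works with any module $P=R^m/K$ in place of $R^m$, taking fibers in $P\otimes_R\kappa(\p)$. The only change is that, to define $T$, one lifts $v,u_1,\ldots,u_n$ to $R^m$ and appends generators of $K$ as further columns. Taking $v=y$ and $U=aN$, for $y\in P$ and $N\subseteq P$, then gives the basic element theorem of \cite{EE} for modules over a commutative Noetherian ring.
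\end{Remark}

\end{document}
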